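\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The Limit Distributions of Zeros of a Ruelle Zeta-Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle
\begin{abstract}
We find all limit distributions of zeros of a Ruelle $\zeta$-function of
$z\mapsto z^d+c$ when $c$ tends from outside, in any manner, to any boundary
point $c_0$ of the connectedness locus. They are exactly the rotation
invariant probability measures on an annulus $1\le|\lambda|\le R(c_0)$.
The same holds for the reciprocals of Thurston eigenvalues.
Along almost every external ray the limit is the uniform distribution on
the circle $|\lambda|=d$.
\end{abstract}

Fix $d\ge2$ and let $f_c(z)=z^d+c$. We write $f_c^n$ for the iterates,
$K_c$ for the filled Julia set and $M=\{c:c\in K_c\}$ for the connectedness
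locus, which is the Mandelbrot set when $d=2$. If $c\in M$, then
$K_c\subset\{|z|^{d-1}\le2\}$. Put
$$z_n=z_n(c)=f_c^n(c),\qquad a_n=a_n(c)=\frac1{(f_c^n)'(c)},\qquad n\ge0.$$

For $c\notin M$ the map $f_c$ is expanding on its Julia set. The Ruelle
operator
$$L_cg(x)=\sum_{f_c(y)=x}\frac{g(y)}{f_c'(y)^2}$$
acts on functions analytic near this set, and its Fredholm determinant is the
$\zeta$-function with weight $1/f_c'$. By a formula of Levin, Sodin and
Yuditskii (see \cite{LSY,LSY2,ELS}), this determinant is the entire function
\begin{equation}\label{D}
D_c(\lambda)=\sum_{n\ge0}a_n(c)\lambda^n .
\end{equation}
Its zeros are the reciprocals of the non-zero eigenvalues of $L_c$. Only the
series (\ref{D}) will be used below.

The same series appears when $c$ is a {\em center}, that is, when $0$ is
periodic. If $z_k=0$ with $k$ minimal, we set $a_n=0$ for $n>k$, so that
$D_c$ is a polynomial of degree $k$. Apart from one zero at $\lambda=d$, its
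zeros are the reciprocals of the eigenvalues of Thurston's push-forward
operator on quadratic differentials \cite{BEK}.

We treat both cases together. Call $c$ {\em admissible} if $|c|\le3$ and
either $c\notin M$ or $c$ is a center. For such $c$ let
$$k=k(c)=\min\{n:\ |z_n|>3\ \mbox{ or }\ z_n=0\}.$$
Then $k(c)\to\infty$ as $c\to\partial M$. Finally, for $c\in M$ put
$$R(c)=\lim_{n\to\infty}\max_{K_c}|(f_c^n)'|^{1/n}\in(1,2d].$$
By a theorem of Przytycki (see \cite[Theorem P]{BE}), {\em $\log R(c)$ is the
supremum of the exponents $m^{-1}\log|(f_c^m)'(p)|$ of the periodic points
$p=f_c^m(p)$.}

\vspace{.2in}
{\bf 1}. Let $\mu_c$ be the probability measure which gives equal mass to
the zeros of $D_c$ in the disk $|\lambda|<500d$, counted with multiplicity.
(Any fixed radius greater than $2d$ would do.) Let $\sigma_r$ be the uniform
probability measure on the circle $|\lambda|=r$.

For $d=2$ and real $c<-2$, Levin \cite{L1} showed that $D_c$ can have
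non-real zeros. Eremenko, Levin and Sodin \cite{ELS} then proved that
$\mu_c\to\sigma_4$ as $c\to-2$ along the real axis. Buff, Epstein and Koch
\cite{BEK} obtained equidistribution on a circle for particular sequences of
centers tending to Misiurewicz parameters, and deduced that the closure of
the set of Thurston eigenvalues contains an annulus. In these results the
critical orbit spends almost all of its time near one repelling fixed point.
We shall assume nothing about the critical orbit.

Let $\log\rho_1\le\dots\le\log\rho_k$ be the successive slopes of the
greatest convex minorant (the Newton polygon) of the sequence
$\log|(f_c^n)'(c)|$, $0\le n\le k$. Equivalently,
\begin{equation}\label{m}
m_c(r):=\max_{0\le n\le k}|a_n|r^n=\prod_{j=1}^k\max(1,r/\rho_j).
\end{equation}
Define
$$\tau_c=\frac1k\sum_{j=1}^k\sigma_{\rho_j}.$$

\begin{theorem}\label{T1}
Let $c$ run through any sequence of admissible parameters with
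$k(c)\to\infty$. Then $D_c$ has $k+o(k)$ zeros in the disk $|\lambda|<500d$,
and $\mu_c-\tau_c\to0$ weakly. In particular, the arguments of these zeros
are asymptotically uniformly distributed.
\end{theorem}

\begin{theorem}\label{T2}
Let $c_0\in\partial M$. A measure is the weak limit of $\mu_c$ along some
sequence $c\to c_0$, $c\notin M$, if and only if it is a rotation invariant
probability measure on the annulus $1\le|\lambda|\le R(c_0)$.
The same is true for sequences of centers tending to $c_0$.
\end{theorem}

{\sl Remarks.} For $d=2$ we have $R(-2)=4$. So once complex $c\to-2$ are
allowed, every rotation invariant probability measure on $1\le|\lambda|\le4$
is a limit, normalized area for example. The measure found in \cite{ELS} is
the outermost one. In Section 3 we give a geometric condition under which the
limit is carried by one circle. Our method gives no rate of convergence.

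As in \cite{ELS}, we study limits of the subharmonic functions
$k^{-1}\log|D_c|$. If $\tau_c$ concentrates on one circle, the maximum
principle identifies the limit, as in the Jentzsch--Szeg\H{o} theorem.
In general the moduli of the coefficients do not suffice, as the polynomials
$(1+\lambda)^k$ show, and the dynamics has to be used to exclude cancellation.
For this we pass to limits of shifted coefficient sequences. This device is
due to Agmon \cite{Ag} and to Breuer and Simon \cite{BS}, and was applied to
interval maps in \cite{BMS}. The main new step is Lemma \ref{count}. It is a
dynamical relative of Hausdorff's countability theorem for continuable series
$\sum\pm a_n\lambda^n$ \cite{Ha}, and its proof uses the two-constants theorem
in the manner of Ostrowski's work on overconvergence.

\medskip
{\em Proof of Theorem \ref{T1}.} We need four lemmas. The first two are
essentially known and are proved in the Appendix.

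\begin{lemma}\label{disk}
If $c$ is admissible, then $D_c$ has no zeros in $|\lambda|\le1$.
\end{lemma}

\begin{lemma}\label{gap}
Let $(b_j)_{j\in{\bf Z}}$ be bounded and not identically zero. Suppose that
the distribution $\sum b_je^{ij\theta}$ vanishes on an open arc of the unit
circle. Then

{\bf (i)} $\sum_{j\ge0}b_j\lambda^j$ continues analytically across this arc;

{\bf (ii)} for each $\epsilon\in(0,1)$ there are only finitely many positive
integers $N$ such that $|b_j|\le e^{-\epsilon N}$ for all
$j\in[(1-\epsilon)N,N]$.
\end{lemma}

The next lemma is a standard kind of distortion estimate.

\begin{lemma}\label{shadow}
Let $f=f_{c_0}$ and $w\in K_{c_0}$. Put $w_n=f^n(w)$ and
$\alpha_n=1/(f^n)'(w)$, and suppose that $|(f^n)'(w)|^{1/n}\to r>1$.
Fix $\epsilon\in(0,1)$, let $\delta\to0$, and set
\begin{equation}\label{N}
N=\left\lfloor(1-\epsilon)\frac{\log(1/\delta)}{\log r}\right\rfloor .
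\end{equation}
For $|\tilde w-w|\le2\delta$ and $|c-c_0|\le2\delta$ put
$\tilde w_n=f_c^n(\tilde w)$ and $\tilde\alpha_n=1/(f_c^n)'(\tilde w)$.
Then, uniformly in $\tilde w$, $c$ and $0\le n\le N+1$,

{\bf (i)} $|\alpha_n|=\delta^{o(1)}r^{-n}$ and $|w_n|=\delta^{o(1)}$;

{\bf (ii)} $|\tilde w_n/w_n-1|+|\tilde\alpha_n/\alpha_n-1|
\le\delta^{1+o(1)}r^n\le\delta^{\epsilon+o(1)}$;

{\bf (iii)} $\tilde w_n-w_n=(1+o(1))(\tilde w-w)/\alpha_n$ if $c=c_0$.
\end{lemma}

{\em Proof.} Statement (i) follows from the hypothesis and the identity
$dw_n^{d-1}=\alpha_n/\alpha_{n+1}$. Put $\eta_i=|\tilde w_i/w_i-1|$. We have
$$\tilde w_{i+1}-w_{i+1}=f'(w_i)(1+e_i)(\tilde w_i-w_i)+c-c_0,$$
where $e_i=O(\eta_i)$ as long as $\eta_i\le1$. Hence
$$\alpha_n(\tilde w_n-w_n)=(\tilde w-w)\prod_{i<n}(1+e_i)
+(c-c_0)\sum_{j=1}^n\alpha_j\prod_{j\le i<n}(1+e_i).$$
Suppose that $\eta_i\le\delta^{\epsilon/2}$ for all $i<n$. Then all the
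products are $1+O(N\delta^{\epsilon/2})=1+o(1)$. Since
$\sum|\alpha_j|<\infty$, the right side is $O(\delta)$. By (i),
$\eta_n\le\delta^{1+o(1)}r^n\le\delta^{\epsilon/2}$ for small $\delta$.
Induction now gives (iii) and the bound for the first term in (ii). The bound
for the second term follows from
$\alpha_n/\tilde\alpha_n=\prod_{i<n}(\tilde w_i/w_i)^{d-1}$. $\Box$

\begin{lemma}\label{count}
Let $f=f_{c_0}$. There are at most countably many $w\in K_{c_0}$ such that
the limit $r=\lim|(f^n)'(w)|^{1/n}$ exists, $r>1$, and the series
$$g_w(\lambda)=\sum_{n\ge0}\frac{\lambda^n}{(f^n)'(w)}$$
continues analytically through some point of its circle of convergence
$|\lambda|=r$.
\end{lemma}

{\em Proof.} Let $V\ni0$ be a connected finite union of open disks with
rational centers and radii, and let $C$ be a positive integer. Denote by
$E(V,C)$ the set of $w\in K_{c_0}$ for which $g_w$ is defined and is the Taylor
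series of a holomorphic function on $V$ bounded by $C$. There are countably
many such sets, and each has at most countably many isolated points. So it is
enough to show that every $w$ as in the lemma is an isolated point of some
$E(V,C)$.

The function $g_w$ is holomorphic in $\Delta=\{|\lambda|<r\}\cup U$, where
$U$ is a small open disk centered on $|\lambda|=r$. Note that
$t\overline\Delta\subset\Delta$ for $0<t<1$. Let $\omega$ be the harmonic
measure of the unit circle in $\Delta\setminus\{|\lambda|\le1\}$. It is
positive on the arc $U\cap\{|\lambda|=r\}$, so by the maximum principle
$\omega>1-\log|\lambda|/\log r$ for $1<|\lambda|<r$. Thus for some $\kappa>0$
\begin{equation}\label{omega}
\omega(\lambda)\ge\tfrac12+\kappa,\qquad|\lambda|=\sqrt r .
\end{equation}
Choose $\epsilon\in(0,1/2)$ so small that
\begin{equation}\label{eps}
(1-\epsilon)(1+\kappa-\epsilon)>1,
\end{equation}
and put $t=r^{-\epsilon}$. Take $V$ with
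$t\overline\Delta\subset V\subset\overline V\subset\Delta$, and $C$ with
$w\in E(V,C)$.

Suppose that points $\tilde w\in E(V,C)$, $\tilde w\ne w$, tend to $w$.
We apply Lemma \ref{shadow} with $c=c_0$ and $\delta=|\tilde w-w|$, and
consider
$$H=g_{\tilde w}-g_w=\sum_{n\ge0}h_n\lambda^n,\qquad
h_n=\tilde\alpha_n-\alpha_n .$$
From $f'(w_N)\alpha_{N+1}=\alpha_N$ and the same relation for $\tilde w$ we get
$$h_N-f'(\tilde w_N)h_{N+1}=\alpha_N\left((\tilde w_N/w_N)^{d-1}-1\right).$$
By (ii) and (iii) of Lemma \ref{shadow}, the right side has modulus
$(d-1+o(1))\delta/|w_N|$. Both orbits are bounded, so
\begin{equation}\label{lower}
|h_N|+|h_{N+1}|\ge{\rm const}\cdot\delta
\end{equation}
with a positive constant.

On the other hand, (i) and (ii) of Lemma \ref{shadow} give
$|h_n|\le\delta^{1+o(1)}$ for $n\le N$. Since $|H|\le2C$ in $V$, Cauchy's
inequality gives $|h_n|\le2C(tr)^{-n}$ for all $n$. Therefore on the circle
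$|\lambda|=t$
$$|H(\lambda)|\le(N+1)\delta^{1+o(1)}+2C\sum_{n>N}r^{-n}
=O(\delta^{1-\epsilon}).$$
Apply the two-constants theorem to $H(t\lambda)$ in
$\Delta\setminus\{|\lambda|\le1\}$. By (\ref{omega}),
$$|H(\lambda)|=O\left(\delta^{(1-\epsilon)(1/2+\kappa)}\right),\qquad
|\lambda|=r^{1/2-\epsilon}.$$
As $r^{-N}=O(\delta^{1-\epsilon})$, Cauchy's inequality on this circle yields
$$|h_N|+|h_{N+1}|=O\left(\delta^{(1-\epsilon)(1+\kappa-\epsilon)}\right).$$
By (\ref{eps}) this contradicts (\ref{lower}). $\Box$

\medskip
We turn to the theorem itself. It suffices to show that every subsequence has
a further subsequence along which the assertions hold. So we may assume that
$c\to c_0$, and then $c_0\in M$ because $k\to\infty$.

{\em Step 1. Compactness.} Put $A=d\,3^{d-1}$. If $|z|>3$, then
$|f_c(z)|>2|z|$. Hence
\begin{equation}\label{coef}
|a_n|\le A|a_{n+1}|\quad(n<k),\qquad
|a_{k+j}|\le2^{-j(j-1)/2}|a_k|\quad(j\ge0).
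\end{equation}
With $C(r)=\sum_{j\ge0}2^{-j(j-1)/2}r^j$ we obtain
\begin{equation}\label{max}
m_c(r)\le\max_{|\lambda|=r}|D_c(\lambda)|\le(k+C(r))\,m_c(r),
\end{equation}
and $m_c(r)=|a_k|r^k$ for $r\ge A$.

We use the following facts \cite[Theorem 4.1.9]{Hor}. {\em A sequence of
subharmonic functions in the plane which is locally uniformly bounded above
either tends to $-\infty$ locally uniformly, or has a subsequence $v_i$
converging in $L^1_{\rm loc}$ to a subharmonic function $v$. In the second case
$\limsup_i\sup_S(v_i-\phi)\le\sup_S(v-\phi)$ for every compact $S$ and every
continuous $\phi$ on $S$} (Hartogs' lemma).

Let $u_c=k^{-1}\log|D_c|$. By (\ref{max}), the functions
$v_c=u_c-k^{-1}\log|a_k|$ are locally uniformly bounded above, and
$\max_{|\lambda|=A}v_c\ge\log A$. So a subsequence converges in
$L^1_{\rm loc}$. By Lemma \ref{disk} these functions are harmonic in the unit
disk, so there the convergence is locally uniform. In particular
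$v_c(0)=-k^{-1}\log|a_k|$ has a finite limit. Thus $u_c\to u$ in
$L^1_{\rm loc}$, where $u$ is subharmonic in the plane, harmonic in the unit
disk, and $u(0)=0$.

The functions $k^{-1}\log m_c(r)$ are non-negative, non-decreasing,
$1$-Lipschitz in $\log r$, and bounded at $r=A$. Passing to a subsequence, we
may assume that they converge locally uniformly on $(0,\infty)$ to a function
$B(r)$. By (\ref{max}), $u(\lambda)\le B(|\lambda|)$ for $\lambda\ne0$.

{\em Step 2. We have $u(\lambda)=B(|\lambda|)$ for $|\lambda|>1$.}
Suppose not. By upper semicontinuity and Hartogs' lemma there are a
non-degenerate interval $I\subset(1,\infty)$, an open arc $\Gamma$ and
$\eta>0$ such that, for large $k$,
\begin{equation}\label{small}
|D_c(re^{i\theta})|\le e^{-\eta k}m_c(r),\qquad r\in I,\quad
e^{i\theta}\in\Gamma .
\end{equation}
Fix $r\in I$. Choose $\nu=\nu(c)\le k$ with $|a_\nu|r^\nu=m_c(r)$, and put
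$$b_j(c)=a_{\nu+j}r^j/a_\nu,\qquad j\in{\bf Z},$$
where $a_n=0$ for $n<0$. Then $b_0(c)=1$, and $|b_j(c)|\le C(r)$ by
(\ref{coef}). Along a subsequence, which may depend on $r$, we have
$b_j(c)\to b_j$ for every $j$. By (\ref{small}),
$\sum_jb_j(c)e^{ij\theta}\to0$ uniformly on $\Gamma$. Hence the distribution
$\sum b_je^{ij\theta}$ vanishes on $\Gamma$, and Lemma \ref{gap} applies.

If $k-\nu$ were bounded along a subsequence, then by (\ref{coef}) $b_j$ would
decay faster than exponentially as $j\to+\infty$, contrary to
Lemma \ref{gap}(ii). So $k-\nu\to\infty$. Thus for each fixed $j\ge0$ we
eventually have $|z_{\nu+j}|\le3$, and we may assume that
$z_\nu\to w\in K_{c_0}$. Write $f=f_{c_0}$. Passing to the limit in
$f_c'(z_{\nu+j})b_{j+1}(c)=rb_j(c)$, we see by induction that the orbit of $w$
avoids $0$ and that
$$b_j=\frac{r^j}{(f^j)'(w)},\qquad|b_j|\le A|b_{j+1}|,\qquad j\ge0.$$

If $|b_N|\le e^{-2\gamma N}$ for some $\gamma\in(0,1)$ and infinitely many $N$,
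then $|b_j|\le e^{-\gamma N}$ for $N-\gamma N/\log A\le j\le N$. This again
contradicts Lemma \ref{gap}(ii). As $(b_j)$ is bounded, it follows that
$|b_j|^{1/j}\to1$, that is,
$$|(f^j)'(w)|^{1/j}\to r>1 .$$
By Lemma \ref{gap}(i), the series $g_w(\lambda)=\sum_{j\ge0}b_j(\lambda/r)^j$
continues across an arc of the circle $|\lambda|=r$. So every $r\in I$ produces
a point $w$ as in Lemma \ref{count}, for one and the same map $f$. Different
$r$ produce different points. Since $I$ is uncountable, this is a
contradiction.

{\em Step 3. The measures.} The mean of $u$ over $|\lambda|=r$ is continuous
in $r$. It equals $0$ for $r<1$ and $B(r)$ for $r>1$. Hence $B(1)=0$, and so
$B=0$ on $(0,1]$. In the unit disk $u\le0=u(0)$, so $u=0$ there. Thus $u_c$ and
$k^{-1}\log m_c(|\lambda|)$ both tend to $B(|\lambda|)$ in $L^1_{\rm loc}$.

Their Riesz measures are, respectively, $k^{-1}$ times the counting measure of
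the zeros of $D_c$ and, by (\ref{m}), $\tau_c$. Both therefore converge, on
compactly supported continuous functions, to the Riesz measure $\mu$ of
$B(|\lambda|)$. All $\tau_c$ are probability measures on $|\lambda|\le A$. So
$\mu$ is a rotation invariant probability measure, and it has no mass in
$|\lambda|<1$.

Let $R'>R(c_0)$, and take $n_0$ with $|(f_{c_0}^{n_0})'|<(R')^{n_0}$ on
$K_{c_0}$. By compactness there is $l\ge n_0$ such that
$|(f_c^{n_0})'(z)|<(R')^{n_0}$ whenever $|c-c_0|<1/l$ and $|f_c^j(z)|\le3$
for $0\le j\le l$. Cut the orbit $z_n,\dots,z_{k-1}$ into blocks of length
$n_0$ and a final piece of bounded length. This gives
$$|a_n/a_k|=|(f_c^{k-n})'(z_n)|\le{\rm const}\cdot(R')^{k-n},\qquad
0\le n\le k .$$
Hence $B(r)=\log r+{\rm const}$ for $r\ge R'$. So $\mu$ is carried by the
annulus $1\le|\lambda|\le R(c_0)$. As $R(c_0)\le2d$, the disk
$|\lambda|<500d$ contains $k+o(k)$ zeros, and $\mu_c\to\mu$. This proves
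Theorem \ref{T1}, and also the ``only if'' part of Theorem \ref{T2}. $\Box$

\vspace{.2in}
{\bf 2}. We now prove the ``if'' part of Theorem \ref{T2}. Write $R=R(c_0)$.
A rotation invariant probability measure on the annulus has the form
$$\mu=\int_0^1\sigma_{\exp\chi(t)}\,dt$$
with a non-decreasing function $\chi:[0,1]\to[0,\log R]$. Put
$\Phi(t)=\int_0^t\chi$. It is enough to find, for each small $\epsilon>0$, a
parameter $c$ of the required kind with $|c-c_0|<\epsilon$ and
\begin{equation}\label{profile}
\left|\frac1k\log|(f_c^n)'(c)|-\Phi(n/k)\right|<3\epsilon,\qquad0\le n\le k .
\end{equation}
Indeed, as $\epsilon\to0$ we then have $k\to\infty$ and
$$\frac1k\log m_c(r)\to\max_{0\le t\le1}\,(t\log r-\Phi(t))
=\int_0^1\log^+\bigl(re^{-\chi(t)}\bigr)\,dt .$$
So $\tau_c\to\mu$, and $\mu_c\to\mu$ by Theorem \ref{T1}. We obtain
(\ref{profile}) by making the critical orbit alternate between a weakly and a
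strongly repelling cycle.

{\em Choice of the cycles.} We use two standard facts: parameters with an
indifferent cycle are dense in $\partial M$ \cite[Chapter 4]{McM}, and so are
Misiurewicz parameters, for which all cycles in ${\bf C}$ are repelling.
By Przytycki's theorem, $f_{c_0}$ has a repelling cycle with exponent greater
than $\log R-\epsilon$, and this persists for nearby parameters. Take a
parameter in $\partial M$ close to $c_0$ with an indifferent cycle, and then a
Misiurewicz parameter very close to that one. The latter has a cycle with
exponent less than $\epsilon$, and this cycle is repelling.

We thus get a disk $W\subset\{|c-c_0|<\epsilon\}$ meeting $\partial M$, and
repelling periodic points $p_1(c),p_2(c)$, holomorphic in $W$, whose exponents
satisfy
$$\chi_1(c)<\epsilon<\log R-\epsilon<\chi_2(c).$$
Shrinking $W$ about its Misiurewicz parameter, we also choose a repelling
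periodic point $p_0(c)$ in a third cycle.

There are $l$ and $c_1\in W$ with $z_l(c_1)=p_0(c_1)$. Otherwise the functions
$z_n/p_0$ would omit the values $1$ and $e^{2\pi i/d}$ in $W$, and by Montel's
theorem $(z_n)$ would be normal near a point of $\partial M$, which it is not.
Also $z_l\not\equiv p_0$, because $W\not\subset M$.

Since $\chi$ takes values within $\epsilon$ of $[\chi_1(c_1),\chi_2(c_1)]$,
there is a continuous piecewise linear function $\tilde\Phi$ on $[0,1]$ with
$\tilde\Phi(0)=0$ and $|\tilde\Phi-\Phi|<2\epsilon$, which has slopes
$\chi_{i_1}(c_1),\dots,\chi_{i_s}(c_1)$, $i_j\in\{1,2\}$, on successive
intervals of lengths $t_1,\dots,t_s$.

{\em Construction of the orbit.} Put $y=4$ if we want $c\notin M$, and $y=0$
if we want a center. The orbit of $c_1$ under $f_{c_1}$ contains none of the
points $p_1(c_1),p_2(c_1),y$. So no iterated preimage of these points is
critical. The preimages of each of them accumulate at every point of the Julia
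set.

Let $m$ be a common period of the $p_i$. For $c$ in a small disk $W'$ about
$c_1$ we can therefore choose the following objects, all holomorphic in $c$:
\begin{itemize}
\item uniformly contracting branches $\phi_i:U_i\to U_i$ of $f_c^{-m}$ fixing
$p_i(c)$, where $U_i$ is a small disk about $p_i(c_1)$, $i=0,1,2$;
\item for $i=0,1,2$ and $j=1,2$, a branch $\psi_{ij}$ of an inverse iterate of
$f_c$ which maps a fixed neighborhood of $\overline{p_j(W')}$ into $U_i$;
\item an iterated preimage $y(c)\in U_{i_s}$ of $y$.
\end{itemize}
We take the disks small enough that all intermediate preimages involved stay in
a compact subset of ${\bf C}\setminus\{0\}$. For large $N$ put
$n_0=\lfloor\sqrt N\rfloor$, $n_j=\lfloor t_jN/m\rfloor$ and
$$x_N(c)=\phi_0^{n_0}\circ\psi_{0i_1}\circ\phi_{i_1}^{n_1}\circ
\psi_{i_1i_2}\circ\phi_{i_2}^{n_2}\circ\dots\circ\phi_{i_s}^{n_s}(y(c)).$$
These functions are holomorphic in $W'$ and tend uniformly to $p_0$. By
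Hurwitz's theorem there are parameters $c^{(N)}\to c_1$ which solve
$z_l(c)=x_N(c)$.

For $c=c^{(N)}$ the critical orbit reaches $y$ after $N+o(N)$ steps. Before
that it stays away from $0$. It also stays in $|z|\le3$, since the iterates of a
point with $|z|>3$ have modulus greater than $6$. So $c$ is of the required
kind and $k=N+o(N)$.

The iterates of $\phi_i$ converge geometrically to $p_i(c)$. Hence the logarithm
of the modulus of the derivative along any $n$ consecutive steps of the block
$\phi_{i_j}^{n_j}$ equals $n\chi_{i_j}(c)+O(1)$. The steps outside these $s$
blocks contribute $O(\sqrt N)$. Since $\chi_i(c^{(N)})\to\chi_i(c_1)$, we get
$$k^{-1}\log|(f_c^n)'(c)|=\tilde\Phi(n/k)+o(1)$$
uniformly in $0\le n\le k$. This gives (\ref{profile}) for large $N$, and
Theorem \ref{T2} is proved. $\Box$

\vspace{.2in}
{\bf 3}. By Theorem \ref{T2}, the limit of $\mu_c$ can exist only if the
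approach to $c_0$ is restricted. When the critical value of $f_{c_0}$ has a
positive Lyapunov exponent, a weak non-tangency condition is enough.

\begin{theorem}\label{T3}
Let $c_0\in\partial M$ and suppose that $|(f_{c_0}^n)'(c_0)|^{1/n}\to r>1$.
If $c\to c_0$, $c\notin M$, and
\begin{equation}\label{nt}
\frac{\log\dist(c,M)}{\log|c-c_0|}\to1,
\end{equation}
then $\mu_c\to\sigma_r$.
\end{theorem}

{\sl Remark.} The hypothesis on $c_0$ holds at every Misiurewicz parameter.
For $d=2$, $c_0=-2$ and $c<-2$ we have $r=4$ and $\dist(c,M)=|c+2|$, which
gives the theorem of \cite{ELS}.

\medskip
{\em Proof.} Put $f=f_{c_0}$ and $\alpha_n=1/(f^n)'(c_0)$. This map satisfies the
Collet--Eckmann condition, and we use two known consequences.
By Levin's theorem \cite{L2}, {\em the absolutely convergent sum
$S=\sum_{n\ge0}\alpha_n$ is not zero.} By Graczyk and Smirnov \cite{GSm},
{\em $K_{c_0}$ has no interior and its complement is a H\"older domain.}

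So the inverse B\"ottcher map $\psi$, which satisfies
$f(\psi(\zeta))=\psi(\zeta^d)$, extends to a locally H\"older map of
$\{|\zeta|\ge1\}$ onto ${\bf C}$. Replacing $\zeta$ by $(1+s^C)\zeta$ with a
large constant $C$, we obtain the following. For small $s$, every disk of radius
$s$ centered in $|z|\le3$ contains a point $x$ such that
\begin{equation}\label{escape}
|f^n(x)|>4\quad\mbox{for some }n\le C_1\log(1/s).
\end{equation}
Here and below the constants do not depend on $\epsilon$.

Fix a small $\epsilon>0$, put $\delta=|c-c_0|$, and define $N$ by (\ref{N}).
Let $W$ be the disk about $c$ of radius $\frac12\dist(c,M)=\delta^{1+o(1)}$.
Apply Lemma \ref{shadow} with $w=c_0$, and with both $\tilde w$ and the
parameter equal to $c'\in W$. It shows that $k(c')>N$ and that
$a_n(c')=(1+o(1))\alpha_n$ for $n\le N$. Consequently
$$\frac{dz_N}{dc}(c')=\frac1{a_N(c')}\sum_{n=0}^Na_n(c')
=\frac{S+o(1)}{\alpha_N},\qquad c'\in W .$$
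By Rouch\'e's theorem, $z_N(W)$ contains a disk about $z_N(c)$ of radius
$\delta^{\epsilon+o(1)}$. So there is $c'\in W$ such that $x=z_N(c')$ satisfies
(\ref{escape}) with $n\le2C_1\epsilon\log(1/\delta)$. Take the least such $n$.
Then $|f_{c'}^n(x)-f^n(x)|\le\delta C_2^{n+1}$, which tends to zero if
$\epsilon$ is small. Hence $k(c')\le N+n$.

The Green function $\lim d^{-j}\log|z_j(c)|$ of $M$ is positive and harmonic
outside $M$, and it is comparable to $d^{-k(c)}$ for $|c|\le3$. By Harnack's
inequality $k(c)=k(c')+O(1)$. Thus for $c$ close to $c_0$
\begin{equation}\label{kN}
N<k\le(1+C_3\epsilon)N,\qquad k=k(c).
\end{equation}

It remains to control $a_n$ for $N<n\le k$. The finite critical values of
$f_c^{k+1-N}$ are $z_0,\dots,z_{k-N}$. They lie in $|z|\le3$, while
$6<|z_{k+1}|\le{\rm const}$. So the inverse branch which sends $z_{k+1}$ to
$z_N$ is holomorphic in $|z-z_{k+1}|<1$, and it is bounded there by a constant
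depending only on $d$. Its derivative at $z_{k+1}$ is $a_{k+1}/a_N$. Therefore
$|a_k|=|f_c'(z_k)a_{k+1}|\le C_4|a_N|$, and by (\ref{coef})
$$A^{-(k-N)}|a_N|\le|a_n|\le C_4A^{k-N}|a_N|,\qquad N\le n\le k .$$
Together with (\ref{kN}) and Lemma \ref{shadow}, this gives
$\log|a_n|=-n\log r+O(\epsilon k)$ for all $n\le k$. As $\epsilon$ is
arbitrary, $k^{-1}\log m_c(t)\to\log^+(t/r)$. So $\tau_c\to\sigma_r$, and
Theorem \ref{T1} completes the proof. $\Box$

\medskip
Let $\Psi$ be the conformal map of $\{|\zeta|>1\}$ onto ${\bf C}\setminus M$
with $\Psi(\zeta)\sim\zeta$ at infinity.

\begin{corollary}
For almost every $\theta$, $\mu_c\to\sigma_d$ as $c=\Psi(te^{i\theta})$ and
$t\to1+0$.
\end{corollary}

{\em Proof.} Almost every ray lands at a point $c_0$. By Graczyk and
\'Swi\c{a}tek \cite{GSw}, $|(f_{c_0}^n)'(c_0)|^{1/n}\to d$ for almost every
$c_0\in\partial M$ with respect to harmonic measure. By Makarov \cite{Mak},
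$|\Psi'(te^{i\theta})|=(t-1)^{o(1)}$ for almost every $\theta$. For such
$\theta$, integration along the ray and Koebe's theorem give
$$(t-1)^{1+o(1)}\le\dist(c,M)\le|c-c_0|\le(t-1)^{1+o(1)}.$$
So (\ref{nt}) holds, and Theorem \ref{T3} applies. $\Box$

\medskip
Thus for the quadratic family the typical limit circle has radius $2$, in
contrast with the radius $4$ obtained along the real ray to $-2$.

\vspace{.2in}
{\bf Appendix.} For completeness we prove the first two lemmas.

{\em Proof of Lemma \ref{disk}.} This is Thurston's contraction principle;
compare \cite{BEK,L2}. Put $e_a(z)=1/(z-a)$. Summing the residues of
$y\mapsto1/((f_c(y)-x)f_c'(y)(y-a))$ gives
$$L_ce_a=\frac{e_{f_c(a)}-e_c}{f_c'(a)}\quad(a\ne0),\qquad L_ce_0=0 .$$
The function $q=\sum_na_n\lambda^ne_{z_n}$ is meromorphic in the plane, with
simple poles and with residue $1$ at $c$. It satisfies
$\lambda L_cq=q-D_c(\lambda)e_c$. Let $V=\{|z|<4\}$, so that
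$f_c^{-1}(V)\subset\{|z|\le3\}$. If $D_c(\lambda)=0$, then integration with
respect to area gives
$$\int_V|q|=|\lambda|\int_V|L_cq|\le|\lambda|\int_{f_c^{-1}(V)}|q|
<|\lambda|\int_V|q| .$$
Hence $|\lambda|>1$. $\Box$

\medskip
{\em Proof of Lemma \ref{gap}.} Let $T=\sum b_je^{ij\theta}$. The series in (i)
equals $(2\pi)^{-1}\langle T,(1-\lambda e^{-i\theta})^{-1}\rangle$, which is
holomorphic off the support of $T$.

Statement (ii) is a simple case of Beurling's gap theorem; see \cite{K}.
After a rotation we may assume that $T$ vanishes near $\theta=\pi$. Take a smooth
function $\varphi$ which equals $1$ near the support of $T$ in $(-\pi,\pi)$ and
is supported in $|\theta|\le\pi-2\beta$, where $\beta>0$. Put
$$F(z)=\frac1{2\pi}\langle T,\varphi(\theta)e^{-iz\theta}\rangle
=\sum_jb_j\hat\varphi(z-j),\qquad
\hat\varphi(z)=\frac1{2\pi}\int\varphi(\theta)e^{-iz\theta}d\theta .$$
Then $F$ is entire, $F(j)=b_j$, and
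$|F(z)|\le Ce^{(\pi-2\beta)|{\rm Im}\,z|}$. For real $x$, integrate
$$\frac{F(z)\,e^{-(z-x)^2/N}}{(z-x)\sin\pi z}$$
over the lines ${\rm Im}\,z=\pm\beta N$. The residue theorem gives, uniformly in
$x$,
$$F(x)=\sum_jb_j\frac{\sin\pi(x-j)}{\pi(x-j)}\,e^{-(x-j)^2/N}
+O(e^{-\beta^2N}).$$
Suppose that $N$ is large and $|b_j|\le e^{-\epsilon N}$ on
$[(1-\epsilon)N,N]$. Then $|F|\le e^{-\epsilon'N}$ on the middle third of this
interval, with $\epsilon'>0$ independent of $N$. This middle third contributes
at least a fixed positive amount to
$$\int_{\bf R}\frac{\log^+(1/|F(x)|)}{1+x^2}\,dx .$$
The integral is finite for every non-zero entire function of exponential type
which is bounded on the real line \cite[Chapter III]{K}. So there are only
finitely many such $N$. $\Box$

\end{document}
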